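# Colliding axially symmetric jets: a short existence proof and the sharp condition for a branching point

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Friedman asked for a theory of the steady collision of two incompressible jets leaving coaxial nozzles. The main theorem of Du and Wang [10] asserts that such a flow exists for all mass fluxes and every jump $\Lambda\ge0$ of the Bernoulli constant, and that the interface between the fluids starts on the axis. We give a short proof based on the two momentum laws and Brouwer's theorem. We also show that the assertion about the axis needs a correction: it holds if and only if $\Lambda<M_1^2/(\pi^2\rho_1r_1^4)$. Every other assertion of the theorem is proved for all $\Lambda\geq0$.

## 1. Introduction

A steady, irrotational, axially symmetric flow of an ideal fluid without swirl satisfies

$$
\begin{gathered}
(rU)_x+(rV)_r=0,\qquad U_r=V_x,\\
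(r\rho U^2)_x+(r\rho UV)_r+rP_x=0,\qquad (r\rho UV)_x+(r\rho V^2)_r+rP_r=0 .
\end{gathered}\tag{1.1}
$$

Here $U$ and $V$ are the axial and radial velocities, $P$ is the pressure and $\rho$ is the density.

The geometry is that of [10]. For $i=1,2$, let $0<r_i<R$ and let $f_i$ be smooth on $(r_i,R]$, with $f_i(R)=(-1)^i$ and $f_i(r)\to(-1)^i\infty$ as $r\downarrow r_i$. Put $f_i=(-1)^i\infty$ for $r\le r_i$, and assume $f_1<f_2$. The wall $N_i=\{x=f_i(r),\ r_i<r<R\}$ ends at $A_i=((-1)^i,R)$. The axis is denoted by $N_0$.

A fluid of constant density $\rho_i$ leaves the $i$-th nozzle. The two fluids slide along an interface $\Gamma$, on which

$$
P_1=P_2,\qquad \rho_1(U_1^2+V_1^2)-\rho_2(U_2^2+V_2^2)=\Lambda. \tag{1.2}
$$

### 1.1. Impinging outgoing jet problem and main results

**Definition.** Let $P_{at}$, $M_1>0$, $M_2<0$ and $\Lambda\ge0$ be given. A *solution of the impinging outgoing jet problem* is a flow with the following properties.

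1. It has free surfaces $\Gamma_i=\{x=g_i(r),\ r>R\}$ with $g_i\in C^1$ and $g_1<g_2$. They satisfy the continuous and smooth fit conditions $g_i(R+)=f_i(R)$ and $g_i'(R+)=f_i'(R)$. For some $\theta\in(0,\pi)$, one has $g_2-g_1\to0$ and $g_i'\to\cot\theta$ as $r\to\infty$.
2. The region $G$ bounded by $N_0,N_1,N_2,\Gamma_1,\Gamma_2$ is divided by $\Gamma$ into a left part $\Omega_1$ and a right part $\Omega_2$. In $\Omega_i$, $(U,V,P)$ is a smooth solution of (1.1) with $\rho=\rho_i$. It is continuous on $\overline{\Omega_i}$, and the velocity is tangent to the boundary. The mass flux in the $i$-th nozzle is $M_i$.
3. $V>0$ in $\overline G\setminus(N_0\cup\Gamma)$.
4. $P=P_{at}$ on $\Gamma_1\cup\Gamma_2$.
5. The conditions (1.2) hold on $\Gamma$.

The regularity in item 2 refers to each fluid separately, because the velocity jumps across $\Gamma$. Set

$$
\Lambda_*=\frac{M_1^2}{\pi^2\rho_1r_1^4}.
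$$

**Theorem 1.1.** *For all $P_{at}$, $M_1>0$, $M_2<0$ and $\Lambda\ge0$, the problem has a solution. Its interface is a $C^2$ graph $x=g(r)$, $r>r_*$, for some $r_*\in[0,r_1)$, and $g_1<g<g_2$ for $r>R$. There is $\lambda>0$ such that, as $r\to\infty$,*

$$
r(g-g_1)\to\frac{M_1}{2\pi\sqrt{\rho_1(\Lambda+\lambda)}\,\sin\theta},\qquad
r(g-g_2)\to\frac{M_2}{2\pi\sqrt{\rho_2\lambda}\,\sin\theta}. \tag{1.3}
$$

*If $\Lambda<\Lambda_*$, then $r_*=0$ and $g(0+)$ is finite, so the interface starts at a branching point on the axis. If $\Lambda\ge\Lambda_*$, then $g(r)\to-\infty$ as $r\downarrow r_*$.*

**Theorem 1.2.** *If $\Lambda\ge\Lambda_*$, no solution has an interface $x=g(r)$ with $g\in C[0,\infty)\cap C^1(0,\infty)$.*

**Remark 1.1.** Theorem 1.1 of [10] claims a branching point for every $\Lambda\ge0$. By Theorem 1.2 this clause is false for $\Lambda\geq\Lambda_*$, so that theorem cannot be proved exactly as printed. The step that fails is the exclusion of $g\to-\infty$ in [10, §3.9]. Theorem 1.1 above contains the rest of the statement, and contains this clause whenever it is true.

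Physically, $\Lambda\ge\Lambda_*$ means that the stagnation pressure of fluid II does not exceed the upstream pressure in the first nozzle.

### 1.2. Motivation and history of the problem

Plane impinging jets are treated by conformal mapping in [7]. The axially symmetric collision problem was posed by Friedman [13, Chapter 16]. Alt, Caffarelli and Friedman developed the variational theory of free boundaries [1, 5] and applied it to asymmetric jets [2], axially symmetric jets [3] and jets with two fluids [4].

Du and Wang [10] adapted this method to Friedman's problem, and theirs is the only existence argument for it known to us. They obtain the continuous fit from strict monotonicity in $\theta$, an analysis of the limiting problems $\theta=0,\pi$, and an extremal choice of $\lambda$. They treat the far field by a dyadic iteration. Non-oscillation lemmas, the continuity of the detachment points and the smooth fit are taken from earlier work on jets.

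### 1.3. Methodology

We keep the functional of [2, 4, 10], up to a null Lagrangian, but need none of the steps just listed. From free boundary theory we quote only the interior regularity of minimizers, stated in the Appendix.

- The radial momentum law gives the continuity of the detachment points, the bounds on $\lambda$, and the threshold $\Lambda_*$.
- The axial momentum law gives an exact formula for $1-\cos\theta$, which keeps $\theta$ away from $0$. The same argument works at $\pi$.
- Brouwer's theorem then yields both continuous fit conditions at once.
- A maximum principle for the flow angle yields the smooth fit.

Several devices are borrowed. Comparison with translates, and the exclusion of flat boundary pieces through overdetermined data, go back to [2, 3]. The use of Hopf's lemma at a horizontal tangent and the form of the far-field competitor follow [10]. The Levi-Civita variables, the Courant–Lebesgue choice of arcs, and the interpretation of $\psi/r^2$ as a function on $\mathbb R^5$ are classical.

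Section 2 introduces the stream function. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4.

## 2. Mathematical settings of the free boundary problem

Put $m_i=M_i/(2\pi\sqrt{\rho_i})$, so that $\Lambda_*=(2m_1/r_1^2)^2$. Write

$$
(u,v)=\sqrt\rho\,(U,V)=\frac{(\psi_r,-\psi_x)}{r},\qquad q=|(u,v)|,\qquad \mathcal L\psi=\operatorname{div}\frac{\nabla\psi}{r}.
$$

Let $Q(t)=Q_1=\sqrt{\Lambda+\lambda}$ for $t>0$, and $Q(t)=Q_2=\sqrt\lambda$ for $t\le0$. We seek $\psi$ with

$$
\begin{cases}
\mathcal L\psi=0 & \text{in }\Omega_1=\{0<\psi<m_1\}\text{ and }\Omega_2=\{m_2<\psi<0\},\\
\psi=m_i\ \text{ on }N_i\cup\Gamma_i, & \psi=0\ \text{ on }N_0\cup\Gamma,\\
q=Q_i\ \text{ on }\Gamma_i, & q_1^2-q_2^2=\Lambda\ \text{ on }\Gamma .
\end{cases}\tag{2.1}
$$

The pressure is then $P=P_{at}+p$, where $p=\frac12(Q(\psi)^2-q^2)$. Outside the jet we set $u=v=p=0$. We use four elementary properties of classical solutions.

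**Axial momentum.** The form $\omega=rp\,dr+u\,d\psi$ is closed in each fluid. Its restrictions to $\Gamma$ from the two sides agree, and its restriction to $\Gamma_i$ vanishes.

**Radial momentum.** The equation

$$
(uv)_x+(v^2+p)_r+v^2/r=0 \tag{2.2}
$$

holds in the sense of distributions across $\Gamma$ and $\Gamma_i$, since $p$ is continuous there and the velocity is tangential.

**Horizontal tangents.** Suppose that $v>0$ in one fluid, and that $\psi$ is $C^2$ up to a $C^2$ streamline bounding that fluid. At a horizontal tangent of the streamline, $v=0$. Hopf's lemma for $\psi$ and for $\psi_x$ gives $u\neq0$ and $v_r\ne0$ there. Hence

$$
p_x=-uu_x=uv_r\neq0 . \tag{2.3}
$$

**Flow angle.** Where $q>0$, write $(u,v)=e^{\ell}(\cos\vartheta,\sin\vartheta)$. Then

$$
\nabla\vartheta+H=(\ell_r,-\ell_x),\qquad H=\frac{\sin\vartheta}{r}(-\sin\vartheta,\cos\vartheta). \tag{2.4}
$$

In particular, the normal derivative of $\ell$ on a streamline equals the tangential derivative of $\vartheta$.

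## 3. Existence of the impinging outgoing jets

### 3.1. Truncated variational problem

For a large integer $n$, or for $n=\infty$, define

$$
T_1=\{0<r\le R,\ x\le\max(f_1,-n)\},\qquad T_2=\{0<r\le R,\ x\ge\min(f_2,n)\},
$$

$$
D_n=\{0<r<n\}\setminus(T_1\cup T_2),\qquad \Phi_i(r)=m_i\min(r^2/r_i^2,1).
$$

Let $W(r,t)=Q(t)^2$ if $r<R$ or $m_2<t<m_1$, and $W(r,t)=0$ otherwise. This function is lower semicontinuous in $t$.

A *local minimizer* is a function $m_2\le\psi\le m_1$, equal to $\Phi_i$ on $T_i$, that minimizes

$$
\int\big(r^{-1}|\nabla\psi|^2+rW(r,\psi)\big)\,dx\,dr
$$

under perturbations that have compact support in $\{0<r<n\}$ and vanish on $T_1\cup T_2$. For such a function we put $p=\frac12(W-q^2)$.

A local minimizer satisfies $\mathcal L\psi=0$ in $D_n$ wherever $\psi\ne0,m_1,m_2$. Below $r=R$ the levels $m_i$ are not exceptional, so the strong maximum principle gives $m_2<\psi<m_1$ in $D_n\cap\{r<R\}$. If $\Lambda=0$, the level $0$ is not exceptional anywhere.

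If $\Lambda>0$, Proposition 5.1 applies to $\psi$ near its zeros. If $\lambda>0$, it applies in $r>R$ to $m_1-\psi$ and $\psi-m_2$ near their zeros.

**Lemma 3.1.** *Let $\psi_k$ be local minimizers with $\lambda_k\to\lambda\ge0$, and with $n_k$ constant or tending to $\infty$. A subsequence converges to a local minimizer $\psi$, uniformly and strongly in $H^1$ on compact subsets of the limiting strip. Moreover $p_k\to p$ in $L^1_{loc}$.*

*Proof.* The functions $\psi_k$ and $W_k$ are uniformly bounded, and $\partial T_i$ is locally Lipschitz. The standard Caccioppoli and Hölder estimates [14, Chapters 6, 7] therefore give a subsequence converging locally uniformly and weakly in $H^1$.

Let $\varphi$ be a competitor for $\psi$ that equals $\psi$ outside a compact rectangle $D$. Compare $\psi_k$ with $\varphi+(1-\zeta)(\psi_k-\psi)$, where $\zeta$ is a cutoff equal to $1$ on $D$. Letting $k\to\infty$ and then $\zeta\downarrow\chi_D$ gives

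$$
\limsup_k\int_D\Big(\frac{|\nabla(\psi_k-\psi)|^2}{r}+rW_k(r,\psi_k)\Big)\le\int_D\Big(\frac{|\nabla\varphi|^2-|\nabla\psi|^2}{r}+rW(r,\varphi)\Big).
$$

Since $\liminf W_k(r,\psi_k)\ge W(r,\psi)$, the limit is a local minimizer. The choice $\varphi=\psi$ gives the strong convergence of the gradients and of $W_k(r,\psi_k)$. ∎

The same proof applies to translates and dilations, for which the weight $r$ becomes a convergent sequence of positive affine weights.

If a local minimizer is nonincreasing in $x$, the strong maximum principle for $\psi_x$ gives the following.

> **(S)** On any horizontal line on which $\psi$ is not constant, $\psi_x<0$ at all points of $D_n$ at non-exceptional levels.

For finite $n$, let $K_n$ consist of the functions that are $H^1$ on bounded parts of $\{0<r<n\}$, satisfy $m_2\le\psi\le m_1$, vanish on $N_0$, and equal $\Phi_i$ on $T_i$. Nothing is prescribed on $r=n$. For $\lambda>0$ and $0<\theta<\pi$, we minimize over $K_n$ the functional

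$$
J_{\lambda,\theta}(\psi)=\int_{D_n}\Big(\frac{|\nabla\psi|^2}{r}+rW(r,\psi)-2Q(\psi)\psi_r\cos\theta\Big)dx\,dr .
$$

The last term is an $r$-derivative, so minimizers are local minimizers.

### 3.2. Existence, uniqueness and monotonicity of the minimizer

**Proposition 3.2.** *There is a unique minimizer, and it depends continuously on $(\lambda,\theta)$. It is nonincreasing in $x$, with limits $\Phi_1(r)$ as $x\to-\infty$ and $\Phi_2(r)$ as $x\to+\infty$.*

*Proof.* **Existence.** The integrand of $J$ lies between $1-|\cos\theta|$ and $1+|\cos\theta|$ times $r^{-1}|\nabla\psi|^2+rW$. Take a Lipschitz function $0\le\zeta\le1$ that equals $1$ on $T_1$ and far to the left, and $0$ on $T_2$ and far to the right. Then $\zeta\Phi_1+(1-\zeta)\Phi_2$ has finite energy, and the direct method gives a minimizer $\psi$. Its Dirichlet integral in $r>R$ is finite, so Lemma 3.1 applied to its translates gives the limits as $x\to\mp\infty$.

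Replacing $\psi$ by $\min(\psi,\Phi_1)$ leaves $W$ unchanged. It lowers $J$ by $\int r^{-1}|\nabla(\psi-\Phi_1)^+|^2$, because $\nabla\Phi_1/r$ is constant for $r<r_1$. Hence $\psi\le\Phi_1$, and similarly $\psi\ge\Phi_2$. Both inequalities are strict in $D_n\cap\{r<R\}$, by the strong maximum principle.

**Comparison.** Let $\psi,\tilde\psi$ be minimizers, and let $\psi^\tau(x,r)=\psi(x+\tau,r)$ with $\tau>0$. The functions $\max(\tilde\psi,\psi^\tau)$ and $\min(\tilde\psi^{-\tau},\psi)$ belong to $K_n$, and their energies add up to $J(\psi)+J(\tilde\psi)$. So both are minimizers. Applying the strong maximum principle to the first, we obtain:

> **(C)** If $\psi^\tau$ and $\tilde\psi$ take the same value $t\in(\Phi_2(r),\Phi_1(r))\setminus\{0\}$ at a point, then they coincide near that point.

**Monotonicity.** Take $\tilde\psi=\psi$. By (C), $\psi_x$ has the same value at all points of a horizontal line where $\psi=t$. At the leftmost such point, $\psi_x\le0$. Hence $\psi$ is nonincreasing in $x$.

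**Uniqueness.** Let $0<t<m_1$, and define $r_t$ by $\Phi_1(r_t)=t$. By (S), the level sets $\{\psi=t\}$ and $\{\tilde\psi=t\}$ are continuous graphs $x=X(r)$ and $x=\tilde X(r)$ over $(r_t,n)$. By (C), $X-\tilde X$ is locally constant where it is nonzero. Both graphs tend to $x=-n$ as $r\downarrow r_t$, because $\psi,\tilde\psi<\Phi_1$ in $D_n\cap\{r<R\}$. Thus $X=\tilde X$. Negative levels are treated in the same way.

**Continuity.** If $(\lambda_k,\theta_k)\to(\lambda,\theta)$, then $J_{\lambda_k,\theta_k}/J_{\lambda,\theta}\to1$ uniformly on functions of finite energy. The corresponding minimizers thus form a minimizing sequence for $J_{\lambda,\theta}$, and converge to its unique minimizer. ∎

### 3.3. Some properties of the free boundaries

**Lemma 3.3.** *Let $\lambda>0$ and $n\le\infty$. Let $\psi$ be a local minimizer that is nonincreasing in $x$. Suppose that $\psi(+\infty,r)=\Phi_2(r)$, that $\psi(-\infty,r)\ge0$, and that $\psi(-\infty,r)=m_1$ for $r>r_1$. Then:*

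- *For $R<r<n$, the set $\{m_2<\psi<m_1\}$ lies between two $C^2$ graphs $\Gamma_i$: $x=g_i(r)$.*
- *The set $\Gamma=\{\psi=0\}$ is a $C^2$ graph $x=g(r)$ over $\{r:\psi(-\infty,r)>0\}$.*
- *The free boundary conditions in (2.1) hold, and $v>0$ in each fluid up to $\Gamma$, $\Gamma_i$ and the walls.*

*Proof.* The limits at infinity and non-degeneracy (Proposition 5.1(a)) show that $\psi=m_i$ for large $(-1)^ix$, locally uniformly in $r>R$. By (S), $v>0$ in each fluid. Hopf's lemma gives $v>0$ on the walls. If $\Lambda=0$, the assertions about $\Gamma$ follow from (S).

Let $\Lambda>0$, and suppose that a zero of $\psi$ does not lie on $\partial\{\psi>0\}$. Then $\psi\le0$ near the horizontal ray to its right. The strong maximum principle forces $\psi=0$ along the whole ray, which contradicts $\Phi_2<0$. So $\Gamma=\partial\{\psi>0\}$.

By Proposition 5.1(b), the three free boundaries are $C^2$ curves on which (2.1) holds. A horizontal tangent to $\Gamma_i$ contradicts (2.3), since $p=0$ on $\Gamma_i$. At a horizontal tangent to $\Gamma$, the two values of $u$ have the same sign and the two values of $v_r$ have opposite signs. Then (2.3) contradicts $p_1=p_2$ along $\Gamma$. Hence $v>0$ on the curves, and by monotonicity they are graphs. ∎

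Thus (2.2) holds in $D_n\setminus\{r=R\}$. It also holds on part of the line $r=R$.

> **(M)** Suppose $|x|<1$ and $m_2<\psi<m_1$ in an upper half-neighbourhood of $(x,R)$. Then $m_2<\psi<m_1$, and (2.2) holds, in a full neighbourhood.

Indeed, $W(r,\psi)=Q(\psi)^2$ almost everywhere near that point, while $W\le Q^2$ always. So $\psi$ locally minimizes the functional with $Q^2$ in place of $W$, for which the levels $m_i$ are not exceptional.

### 3.4. Continuous dependence of the detachment points

Let $\psi$ be a limit of truncated minimizers as in Lemma 3.1. For $r>R$ put

$$
g_1(r)=\inf\{x:\psi(x,r)<m_1\},\qquad g_2(r)=\sup\{x:\psi(x,r)>m_2\}.
$$

**Lemma 3.4.** *The limit $a_2(\psi)=g_2(R+)\in[-1,\infty]$ exists. If truncated minimizers $\psi_k$ converge to $\psi$ as in Lemma 3.1, then $a_2(\psi_k)\to a_2(\psi)$. If $\lambda=0$, then $a_2(\psi)=\infty$. For $\lambda>0$, the corresponding statements hold for $a_1(\psi)=g_1(R+)\in[-\infty,1]$.*

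*Proof.* We treat $a_2$, which we first define as $\liminf_{r\downarrow R}g_2(r)$. By continuity at $A_1$ and $A_2$, we have $a_2\ge-1$, and (S) applies on all lines near $r=R$.

**Step 1. An impossible configuration.** Let $I$ be an open interval, and let $D$ be $I\times(R,R+\delta)$ or $I\times(R-\delta,R)$. Suppose that $m_2<\psi<0$ in $D$ and $\psi=m_2$ on $I\times\{R\}$. Then $(u,v,p)\chi_D$ cannot satisfy (2.2) across $I\times\{R\}$.

Indeed, $\psi$ is smooth up to that segment, and $v=0$ on it. Equation (2.2) would give $p=0$ on the segment, contrary to (2.3).

**Step 2. Lower semicontinuity.** Suppose that $\lim a_2(\psi_k)<a_2(\psi)$ along a subsequence. Choose a bounded interval $I$ whose closure lies strictly between these values. There are heights $s_k\downarrow R$ such that $\psi_k\equiv m_2$ near $I\times\{s_k\}$.

Therefore $(u_k,v_k,p_k)\chi_{\{r>s_k\}}$ satisfies (2.2) in $I\times(R-\delta,R+\delta)$. By Lemma 3.1, so does $(u,v,p)\chi_{\{r>R\}}$. This contradicts Step 1.

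If $\lambda=0$, then $\mathcal L\psi=0$ throughout $D_n\cap\{\psi<0\}$. Hence $\psi>m_2$ in $D_n$, so $g_2\equiv\infty$ and the proof is complete. From now on let $\lambda>0$.

**Step 3. Existence of the limit.** Near a point of $\{r=R,\ \psi=m_2\}$, the function $\psi-m_2$ is nonnegative and solves $\mathcal L\psi=0$ where it is positive. So $\mathcal L\psi$ is a nonnegative measure there. In $r>R$ it equals $Q_2\,ds$ on $\Gamma_2=\partial\{\psi>m_2\}$. For test functions $\zeta\geq0$ supported near the point,

$$
Q_2\int_{\Gamma_2}\zeta\,ds\le\int(\psi-m_2)\,\mathcal L\zeta\,dx\,dr . \tag{3.1}
$$

Thus $\Gamma_2$ has locally finite length up to $r=R$. If $g_2$ had no limit, $\Gamma_2$ would cross a fixed vertical strip infinitely often near $r=R$, which is impossible.

**Step 4. Upper semicontinuity.** Suppose that $a_2(\psi)<\lim a_2(\psi_k)$ along a subsequence. Choose $\overline I$ strictly between these values, with $\overline I\subset(-1,1)$ or $\overline I\subset(1,\infty)$. Then $\psi=m_2$ on $I\times[R,R+\delta]$ for some $\delta>0$, while $\psi_k>m_2$ just above $I\times\{R\}$.

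If $\overline I\subset(-1,1)$, then (M) shows that $\psi_k$ satisfies (2.2) across $I\times\{R\}$. So does $\psi$, contradicting Step 1 for the lower rectangle.

If $\overline I\subset(1,\infty)$, then $\psi\equiv m_2$ near $I\times[R,R+\delta/2]$. By (3.1) for $\psi_k$, the length of its free boundary in $I'\times(R,R+\delta/2]$ tends to zero for every interval $I'\Subset I$. But non-degeneracy gives $\psi_k=m_2$ on $I'\times\{R+\delta/2\}$ for large $k$. So this length is at least $|I'|$, a contradiction. ∎

### 3.5. Continuous and smooth fit conditions

From now on write $\sigma=\psi/Q(\psi)$ and $\sigma_i=m_i/Q_i$.

**Proposition 3.5.** *There is a rectangle $Z=[\lambda_0,\lambda_1]\times[\theta_0,\pi-\theta_0]$, with $\lambda_0,\theta_0>0$, such that for every large $n$ some $(\lambda,\theta)\in Z$ gives $a_1=-1$ and $a_2=1$.*

*Proof.* Set $d_i=\min\{(-1)^ia_i-1,\,1\}$. By Proposition 3.2 and Lemma 3.4, these functions are continuous in $(\lambda,\theta)$. We need a common zero.

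**Step 1. For large $\lambda$, $\min(d_1,d_2)<0$.** Suppose that $d_1,d_2\ge0$ along a sequence of minimizers with $\lambda\to\infty$. By (M), equation (2.2) holds in a fixed small disc $B$ centred at $(0,R)$.

Let $\zeta$ equal $1$ on $B$ and fall to $0$ across an annulus of width $\lambda^{-1/2}$. Comparison with

$$
\max\{\psi,\ m_2+(m_1-m_2)\zeta\} \tag{3.2}
$$

gives $\int_B|\nabla\psi|^2+\int_{B\cap\{r>R\}}W\le C\sqrt\lambda$. Therefore $q^2/\lambda\to0$ and $p/\lambda\to\frac12\chi_{\{r<R\}}$ in $L^1(B)$. Dividing (2.2) by $\lambda$ yields $\partial_r\chi_{\{r<R\}}=0$ in $B$, which is false. This fixes $\lambda_1$.

**Step 2. For small $\lambda$ and large $n$, $d_2=1$.** By Lemmas 3.1 and 3.4, $a_2\to\infty$ whenever $\lambda\to0$ and $n\to\infty$. This fixes $\lambda_0<\lambda_1$.

**Step 3. For $\lambda\in[\lambda_0,\lambda_1]$, small $\theta$ and large $n$, $d_2=1$.** Vary $J$ by $\psi(x+\epsilon\zeta(r),r)$, where $\zeta=0$ for $r\le R$ and $\zeta'\in C_c^\infty(R,n)$. This gives $\int\psi_x(u-Q\cos\theta)\,dx=0$ for each $r\in(R,n)$. Since $\omega$ is closed,

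$$
\int\omega=\cos\theta\int_{m_2}^{m_1}Q\,dt
$$

along every path in the jet from $\Gamma_2$ to $\Gamma_1$.

Fix $s>R$ and take the path $\gamma_s$ defined by $\sigma=\sigma_2+\frac12(r^2-s^2)$. It is a piecewise $C^1$ graph over $r$, because $v>0$. It reaches $\Gamma_1$ below $r=n$ if $n$ is large. On this path $d\psi=Qr\,dr$, so

$$
(1-\cos\theta)\int_{m_2}^{m_1}Q\,dt=\int_{\gamma_s}(Q\,d\psi-\omega)=\frac12\int_{\gamma_s}\big((u-Q)^2+v^2\big)\,r\,dr. \tag{3.3}
$$

Now let $\theta_k\to0$, $n_k\to\infty$ and $\psi_k\to\psi$. Suppose that $\psi$ takes the value $m_2$ on a line $r=s'>R$ close to $r=R$. Choose $s<s'$ so close to $s'$ that the level prescribed by $\gamma_s$ at height $s'$ lies in $(m_2,0)$.

The function $\psi$ takes that level at a point of the line, and $v>0$ there by (S). Near this point $\psi_k\to\psi$ in $C^1$. So the right side of (3.3) for $\psi_k$ is bounded away from zero, while the left side tends to zero. This contradiction shows that $a_2(\psi)=\infty$. By Lemma 3.4, $a_2(\psi_k)\to\infty$.

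In the same way, the paths $\sigma=\sigma_1-\frac12(r^2-s^2)$ give $d_1=1$ for $\theta$ near $\pi$. This fixes $\theta_0$.

**Step 4. A fixed point.** Let $\Pi$ be the nearest-point projection onto $Z$. By Brouwer's theorem, the map

$$
(\lambda,\theta)\mapsto\Pi(\lambda+d_1+d_2,\ \theta+d_2-d_1)
$$

has a fixed point. If $d_2>d_1$ there, then $\theta=\pi-\theta_0$, so $d_1=1$, which is impossible. The case $d_1>d_2$ is excluded likewise. Thus $d_1=d_2$.

A positive common value forces $\lambda=\lambda_1$, contrary to Step 1. A negative one forces $\lambda=\lambda_0$, contrary to Step 2. ∎

**Proposition 3.6.** *Let $\psi$ be as in Lemma 3.3, with $g_i(R+)=(-1)^i$ for $i=1,2$. Then the velocity extends continuously to $A_i$, with $q=Q_i$ and $v>0$ there, and $g_i'(R+)=f_i'(R)$.*

*Proof.* We work in the fluid near $A_2$, where $0<\vartheta<\pi$. Extend $f_2$ smoothly beyond $R$ and put $\vartheta_0(r)=\operatorname{arccot}f_2'(r)$. Then $\vartheta=\vartheta_0$ on $N_2$, and $\ell=\log Q_2$ on $\Gamma_2$.

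By (2.4), the field $\nabla\vartheta+H$ is divergence free and tangent to $\Gamma_2$. Test this with $(\vartheta-\vartheta_0)\zeta^2$, where $\zeta$ is supported in a small punctured disc about $A_2$. We obtain

$$
\int\zeta^2|\nabla\vartheta|^2\le C\int(\zeta^2+|\nabla\zeta|^2).
$$

A point has zero capacity, so $\nabla\vartheta\in L^2$ near $A_2$. By (2.4), also $\nabla\ell\in L^2$.

For small $\delta$, follow $\partial B_\delta(A_2)$ from the wall through the fluid until it first meets $\Gamma_2$. Let $o(\delta)$ be the oscillation of $(\vartheta,\ell)$ on this arc. The Cauchy–Schwarz inequality gives $\int_0o(\delta)^2\,d\delta/\delta<\infty$. Hence $o(\delta_j)\to0$ for some $\delta_j\downarrow0$.

The values at the two ends of these arcs show that

$$
(\vartheta,\ell)\to(\vartheta_0(R),\log Q_2) \tag{3.4}
$$

uniformly on the arcs. It remains to prove (3.4) in the regions between consecutive arcs, which shrink to $A_2$.

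Take either $z=\pm\vartheta$, $w=\psi-m_2$ and $\Sigma=\Gamma_2$, or $z=\pm\ell$, $w=f_2(r)-x$ and $\Sigma=N_2$. In both cases (2.1) and (2.4) give

$$
|\Delta z|\le C(1+|\nabla z|),\qquad|\Delta w|\le C|\nabla w|.
$$

On $\Sigma$, the inward normal derivatives satisfy $|\partial_\nu z|\le C$ and $\partial_\nu w\ge c>0$.

Let $b=e^{k_1r}+e^{k_2w}$. Then

$$
\Delta b-C|\nabla b|\ge(k_1^2-Ck_1)e^{k_1r}-C^2e^{k_2w}.
$$

Choose $k_1$ large, then $k_2$ large, and then a neighbourhood of $A_2$ in which $e^{k_2w}\le2$. There $\Delta b>C(1+|\nabla b|)$, and $\partial_\nu(z+b)>0$ on $\Sigma$.

So in each region, $z+b$ attains its maximum on one of the two arcs or on the boundary curve other than $\Sigma$. On those sets $z$ has the required limit, and $b$ is continuous at $A_2$. This proves (3.4). Finally, $g_2'=\cot\vartheta$. The proof at $A_1$ is the same. ∎

### 3.6. Existence of the impinging outgoing jet

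Let $e=(-\sin\theta,\cos\theta)$. For a truncated minimizer and $s>R$, put

$$
\varepsilon(s)=\int_{g_1(s)}^{g_2(s)}\frac{Q^2}{s}\,|\nabla\sigma(x,s)-se|^2\,dx,\qquad E(s)=\int_s^n\varepsilon(r)\,dr .
$$

This integrand differs from that of $J$ by $2Q\psi_x\sin\theta$, whose integral over a horizontal line is a constant. So $\psi$ minimizes $E(s)$ among admissible functions of finite energy that agree with it below $s$.

**Lemma 3.7.** *If $(\lambda,\theta)\in Z$ and $\varepsilon(s)\le K$, then $E(s)\le C_K\big(s^{-3}+\varepsilon(s)/s\big)$, with $C_K$ independent of $n$ and $s$.*

*Proof.* Let $d=g_2(s)-g_1(s)$. Define

$$
k(\xi)=\sigma(g_1(s)+\xi,s)-\sigma_1+s\xi\sin\theta\qquad(0\le\xi\le d),
$$

and extend $k$ continuously by constants. Then $k(0)=0$ and $\int k'^2\le Cs\varepsilon(s)$, so $k^2\le Csd\,\varepsilon(s)$. Since $k(d)=\sigma_2-\sigma_1+sd\sin\theta$, it follows that $sd\le C_K$ and $k^2\le C_K\varepsilon(s)$.

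For $r>s$, replace $\sigma$ by the truncation to $[\sigma_2,\sigma_1]$ of

$$
\tilde\sigma=\sigma_1-r\xi\sin\theta+\zeta(r)k(\xi),
$$

where $\xi=x-g_1(s)-(r-s)\cot\theta$ and $\zeta=(1-s(r-s))^+$. This matches $\sigma$ at $r=s$. Where the truncation is inactive, $|\xi|\le C_K/r$ and

$$
\nabla\tilde\sigma-re=(0,-\xi\sin\theta)+\nabla(\zeta k).
$$

The first term contributes at most $C_K\int_s^\infty r^{-4}dr$ to the energy. The second is supported in a layer of height $1/s$. It contributes at most $C_Ks^{-2}\big(\int k'^2+s\sup k^2\big)\le C_K\varepsilon(s)/s$. ∎

Let $\psi_n$ be the minimizers given by Proposition 3.5. Along a subsequence, the parameters converge to some $(\lambda,\theta)\in Z$, and $\psi_n$ converges to a local minimizer $\psi$ in $D_\infty$. This limit is nonincreasing in $x$ and satisfies $\Phi_2\le\psi\le\Phi_1$. By Lemma 3.4, $g_i(R+)=(-1)^i$. We now verify the remaining hypotheses of Lemma 3.3.

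**Above the nozzles.** Fix $s_0>R$ close to $R$. The functions $g_i$ are bounded near $s_0$, so Proposition 5.1(a) bounds $\varepsilon_n(s_0)$ uniformly in $n$. By Lemma 3.7, $E_n(s_0)\le C$.

For $2s_0<s<n$ there is then a height in $(s/2,s)$ at which $\varepsilon_n\le C/s$. A second use of the lemma gives $E_n(s)\le Cs^{-2}$. In the limit,

$$
E(s)\le Cs^{-2}. \tag{3.5}
$$

The bound on $E_n(s_0)$ and the coercivity of $J$ also show that $\nabla\psi\in L^2$ in each strip $s_0<r<s$. So the limits $\psi(\mp\infty,r)$ are independent of $r>R$, and equal $m_1$ and $m_2$.

**In the nozzles.** Let $\psi_\mp(r)=\psi(\mp\infty,r)$. Comparison with (3.2) bounds $\int|\nabla\psi|^2$ uniformly on small discs of fixed radius centred at $(x,r_1)$, as $x\to-\infty$. Hence $\psi_-$ is $H^1$ near $r_1$, and is continuous there with value $m_1$. Similarly, $\psi_+$ is continuous at $r_2$ with value $m_2$.

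On $(0,r_1)$ and $(0,r_2)$ respectively, these limits are local minimizers. As functions of $r^2$ they are therefore convex, affine where nonzero, and zero at $0$. It follows that

$$
\psi_+=\Phi_2,\qquad \psi_-(r)=m_1\frac{(r^2-r_*^2)^+}{r_1^2-r_*^2}\quad(r\le r_1), \tag{3.6}
$$

for some $r_*\in[0,r_1)$. If $r_*>0$, the jump condition for $\psi_-$ gives $\sqrt\Lambda=2m_1/(r_1^2-r_*^2)$. In particular,

$$
r_*=0\quad\text{whenever }\Lambda\le\Lambda_*. \tag{3.7}
$$

Lemma 3.3, (M) and Proposition 3.6 now apply to $\psi$.

**Downstream.** Let $s_j\to\infty$, and consider the functions $Y\mapsto\psi\big((g(s_j),s_j)+Y/s_j\big)$. They are local minimizers with weights tending to $1$. On any fixed disc, their energy of type $E$ is at most $s_jE(s_j/2)$, which tends to zero by (3.5).

Every limit therefore vanishes at $0$ and satisfies $\nabla\sigma=e$ where $\sigma_2<\sigma<\sigma_1$. By monotonicity, the limit of $\sigma$ is the truncation of $e\cdot Y$ to $[\sigma_2,\sigma_1]$. Proposition 5.1(c) gives

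$$
g_i'(s_j)\to\cot\theta,\qquad s_j\big(g(s_j)-g_i(s_j)\big)\to\frac{m_i}{Q_i\sin\theta}.
$$

This proves (1.3) and completes item 1 of the definition. Only the behaviour at the axis remains.

### 3.7. The properties of the interface

Let $r_0=\frac12\min(r_1,r_2)$. Regard the bounded function $h=2\psi/r^2$ as a function on $\mathbb R\times\mathbb R^4$, with $r$ the distance to the axis. Then

$$
\Delta_{\mathbb R^5}h=\frac2r\mathcal L\psi,\qquad u=h+\frac r2h_r,\qquad v=-\frac r2h_x .
$$

The axis is removable for bounded harmonic and subharmonic functions. So $h^+$ and $h^-$ are subharmonic in $r<r_0$, and the velocity is smooth up to $N_0\setminus\overline\Gamma$.

If $\Lambda=0$, then $h$ is harmonic in $r<r_0$. By (3.6) it changes sign along the axis, and $h_x<0$ by the strong maximum principle. Hence $g$ and the velocity are smooth up to $r=0$, and Theorem 1.1 is proved in this case.

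If $r_*>0$, then $\psi<0$ for $0<r\le r_*$. Hence $g\to-\infty$ as $r\downarrow r_*$, and by (3.7) the theorem is proved in this case too.

For the rest of the section, **assume $\Lambda>0$ and $r_*=0$.** The dilations

$$
\psi_j(x,r)=\delta_j^{-2}\psi(x_j+\delta_jx,\ \delta_jr) \tag{3.8}
$$

preserve the functional below $r=R$ and the bound $|\psi|\le Cr^2$. Applying Proposition 5.1(a) to them gives $q\le C$ in $r<r_0$.

For test functions $\zeta\ge0$ supported in $0<r<r_0$, we then have

$$
\sqrt\Lambda\int_\Gamma\zeta\,ds\le\int_\Gamma\zeta q_1\,ds=-\int\frac{\nabla\psi^+\cdot\nabla\zeta}{r}\le C\int|\nabla\zeta| .
$$

So $\Gamma$ has locally finite length up to the axis, and $x_0=g(0+)\in[-\infty,\infty]$ exists.

**Lemma 3.8.** *Suppose that dilations (3.8) with $\delta_j\le r_0$ converge to $\beta r^2/2$ in $(-1,1)\times(0,1)$, where $\beta\ne0$. Suppose also that each $\psi_j$ has the sign of $-\beta$ near the bottom side. Then $\beta=\sqrt\Lambda$.*

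*Proof.* Take $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta=1$. By (2.2),

$$
\int\zeta\,(v_j^2+p_j)(x,\tfrac12)\,dx-\int\zeta\,p_j(x,0)\,dx=\int_0^{1/2}\!\!\int\Big(\zeta'u_jv_j-\zeta\frac{v_j^2}{r}\Big)dx\,dr .
$$

The velocities are bounded, and $v_j\to0$ locally uniformly in $r>0$. Also $v_j\ge0$ and $\int_{-1}^1v_j\,dx\le Cr$, because $|\psi_j|\le Cr^2$. By dominated convergence in $r$, the right side tends to zero.

The part of $h_j$ with the sign of $-\beta$ is subharmonic and tends to zero in $L^1$. So $u_j(x,0)=h_j(x,0)\to0$. Passing to the limit gives

$$
Q(\beta)^2-\beta^2=Q(-\beta)^2 .
$$

For $\beta<0$ this reads $-\beta^2=\Lambda$, which is impossible. For $\beta>0$ it reads $\beta^2=\Lambda$. ∎

If $x_0=\pm\infty$, apply the lemma with $\delta_j=r_0$ and $x_j\to\pm\infty$. By (3.6), $\beta=2m_2/r_2^2$ in the first case and $\beta=2m_1/r_1^2$ in the second. Consequently,

$$
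x_0\ne+\infty,\qquad\text{and }x_0\text{ is finite if }\Lambda<\Lambda_* . \tag{3.9}
$$

**Proposition 3.9.** *Suppose that $x_0$ is finite, and let $O=(x_0,0)$. Then $(u,v)$ tends at $O$ to $(\sqrt\Lambda,0)$ in $\Omega_1$, and to $(0,0)$ in $\Omega_2$.*

*Proof.* **Step 1. The limit in mean.** Let $\alpha=\limsup_{X\to O}h^+(X)$. Non-degeneracy at points of $\Gamma$ gives $\alpha>0$. By subharmonicity, the means of $h^+$ over small balls centred at $O$ are at least $\alpha$. Hence $h^+\to\alpha$ in mean at $O$.

Since $h^+h^-=0$, the function $h^-$ tends to zero in mean, and therefore uniformly. The dilations about $O$ thus converge to $\alpha r^2/2$, locally in $C^1$ for $r>0$. Lemma 3.8, with $x_j=x_0+2\delta_j$ and $\delta_j\to0$, gives $\alpha=\sqrt\Lambda$.

**Step 2. The speed.** Let $(x_j,\delta_j)\in\Gamma$ tend to $O$. A subsequence of (3.8) converges to a minimizer $\Psi$ with $0\le\Psi\le Cr^2$, whose free boundary $F$ contains $(0,1)$. By Proposition 5.1(b) and (c), $q_1\to\alpha$ and $q_2\to0$ along $\Gamma$.

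Let $\mu\le\alpha$ be the lower limit of $u_1$ along $\Gamma$ at $O$. In each fluid, viewed in $\mathbb R^3$, $u$ is harmonic and $q$ is subharmonic. For $\epsilon>0$, the functions

$$
(q-\epsilon)^+\chi_{\Omega_2},\qquad(q-\alpha-\epsilon)^+\chi_{\Omega_1},\qquad(\mu-\epsilon-u)^+\chi_{\Omega_1}
$$

are therefore bounded and subharmonic in a punctured ball about $O$. By Step 1 they tend to zero in mean, so they tend to zero at $O$. It remains to show that $\mu=\alpha$.

**Step 3. The direction.** Choose the points in Step 2 so that $u_1\to\mu$. The limit $\Psi$ has $q\le\alpha$ in $\{\Psi>0\}$, with equality on $F$. Along $F$, the function $u=\alpha\cos\vartheta$ has a minimum at $(0,1)$. So $\vartheta\in[0,\pi]$ has a maximum there.

By (2.4), the normal derivative of $q$ vanishes at $(0,1)$. Hopf's lemma gives $q\equiv\alpha$ in the adjacent component of $\{\Psi>0\}$. Since

$$
\Delta_{\mathbb R^3}q^2=2\big(|\nabla u|^2+|\nabla v|^2+v^2/r^2\big),
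$$

we get $\Psi=\mu(r^2-1)/2$ in that component, with $\mu=\pm\alpha$. If $\mu=-\alpha$, the component is the whole strip $0<r<1$, which contradicts $\Psi\le Cr^2$. ∎

For $\Lambda<\Lambda_*$, Theorem 1.1 now follows from (3.7), (3.9) and Proposition 3.9. For $\Lambda\ge\Lambda_*$, a finite $x_0$ would give a solution forbidden by Theorem 1.2, whose proof below is independent of this section. Hence $x_0=-\infty$ by (3.9). This completes the proof of Theorem 1.1. ∎

**Remark 3.1.** For $0<\Lambda<\Lambda_*$, Proposition 3.9 gives $g'=u_1/v_1\to+\infty$ as $r\downarrow0$. Thus fluid II ends in a cusp at the branching point.

## 4. Nonexistence of a branching point for large $\Lambda$

**Proof of Theorem 1.2.** Consider any solution whose interface starts at $O=(g(0),0)$. Its stream function vanishes on $\Gamma$ and $N_0$, and equals $m_1$ on $N_1$. Since $V>0$, it decreases in $x$. So in $\Omega_1$ we have $\psi>0$, and $\psi<m_1$ for $r>r_1$.

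Extend $\psi$ by $m_1$ to the left of $N_1$. It is then a supersolution of $\mathcal L\psi=0$ in $\{x<\min_{[0,R]}g,\ 0<r<R\}$. As $x\to-\infty$, it increases to a supersolution $\psi_-(r)$ that equals $m_1$ for $r>r_1$. This limit is concave in $r^2$. It is therefore finite, continuous and at most $m_1$.

The function $h=2\psi/r^2$ is harmonic in the five-dimensional region corresponding to $\Omega_1$, including the axis to the left of $O$. By Harnack's theorem, its limit as $x\to-\infty$ is harmonic in $r<r_1$. The limit depends only on $r$, so it is the constant $2m_1/r_1^2$.

The strong maximum principle gives $h_x<0$ on the axis. Thus $u(x,0)=h(x,0)$ is nonnegative and decreases strictly from $2m_1/r_1^2$. Continuity at $O$ and (1.2) now give

$$
\Lambda\le q_1(O)^2<\Big(\frac{2m_1}{r_1^2}\Big)^2=\Lambda_* .\qquad∎
$$

**Remark 4.1.** For large $\Lambda$, the obstruction remains even if continuity of the velocity at $O$ is dropped from the definition. The bound $\psi^+\le m_1$ did not use that continuity. Take a standard cutoff $\zeta$ on the disc of radius $r_0/2$ about $(g(r_0),r_0)$. Then

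$$
c\,r_0\sqrt\Lambda\le\int_\Gamma\zeta q_1\,ds=\int\psi^+\mathcal L\zeta\le \frac{Cm_1}{r_0},
$$

with absolute constants $c,C>0$. So $\Lambda$ is bounded in terms of the other data.

## 5. Appendix

We record the known interior regularity theory used above. It is local, and involves neither the nozzles nor the axis.

**Proposition 5.1.** *Let $B\subset\mathbb R^2$ be a disc, $\varrho$ an affine function and $\kappa$ a constant, with $K^{-1}\le\varrho,\kappa\le K$ in $B$. Suppose that $|w|\le K$ and that $w$ minimizes*

$$
\int_B\big(\varrho^{-1}|\nabla w|^2+\kappa\varrho\,\chi_{\{w>0\}}\big)
$$

*under compactly supported perturbations. Let $F=B\cap\partial\{w>0\}$.*

*(a) One has $\operatorname{div}(\varrho^{-1}\nabla w)\ge0$, with equality off $F$. On compact subsets, $|\nabla w|\le C$, and $\sup_{B_\delta(X)}w\ge c\delta$ for $X\in\overline{\{w>0\}}$ and small $\delta$. The constants depend only on $K$, $B$ and the subset.*

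*(b) The set $F$ is locally a $C^2$ curve bounding $\{w>0\}$, and $w$ is $C^2$ up to $F$ from each side. On $F$, $|\nabla w^+|^2-|\nabla w^-|^2=\kappa\varrho^2$.*

*(c) Suppose that such minimizers converge locally uniformly, together with their coefficients. Then their free boundaries converge locally in $C^1$, and their one-sided gradients converge up to these curves.*

For constant $\varrho$, part (a) and the $C^1$ regularity of $F$ in the plane are proved in [1, 5]. The comparison arguments giving the equation and the lower bound in (a) are unaffected by the weight. The Lipschitz bound for variable coefficients is in [9].

Blow-up limits have constant weight. By the planar result of [5], a two-plane solution therefore occurs as a blow-up at every point of $F$. Hence $F$ is arbitrarily flat at some scale, and $z=w/(\varrho\sqrt\kappa)$ is a Lipschitz viscosity solution (see [8]) of

$$
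\Delta z=f\ \text{ off }F,\qquad (z_\nu^+)^2-(z_\nu^-)^2=1\ \text{ on }F,
$$

where $f=-\operatorname{div}(z\nabla\varrho/\varrho)$ is bounded.

By [11, Theorem 1.1], sufficiently flat free boundaries of this problem are $C^{1,\gamma}$, with uniform bounds. Together with (a) and the Schauder estimates, this gives (c) and the Hölder continuity of $f$ on each side. For such $f$, flat free boundaries are $C^{2,\gamma'}$ by [12], which gives (b). The facts from potential theory used in Sections 3.7 and 4 can be found in [6].
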